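\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Measure-expansive systems on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B05, 37E30}
\keywords{Expansive Measure, $N$-Expansive Homeomorphism, Two-Sphere, Expansive Flow}

\begin{document}

\begin{abstract}
We prove that every homeomorphism of the two-sphere has, at every scale, a Cantor set of points whose orbits stay together for all time. Hence the sphere carries no measure-expansive homeomorphism, and no $N$-expansive one for any $N$. The case $N=1$ is the theorem of Hiraide and Lewowicz. For flows the corresponding obstruction disappears: every closed orientable three-manifold, $S^3$ included, carries a smooth measure-expansive flow.
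\end{abstract}

\maketitle

\section{Introduction}

\noindent
Deciding which spaces carry an {\em expansive system} is a problem as old as the definition, given by Utz in 1950 \cite{u}. O'Brien and Reddy \cite{or} found expansive homeomorphisms on all closed orientable surfaces of positive genus, and two decades later Hiraide \cite{h} and Lewowicz \cite{l} proved that $S^2$ has none. For flows, the work of Inaba and Matsumoto \cite{im} and Paternain \cite{p} excludes $S^3$. Several weaker notions have appeared since then \cite{k}, \cite{m}, \cite{ms}, related by
$$
\mbox{expansive}\Rightarrow N\mbox{-expansive}\Rightarrow\mbox{measure-expansive}\Rightarrow\mbox{continuum-wise expansive}.
$$
The sphere does carry homeomorphisms of the last kind, such as the quotient of a hyperbolic toral automorphism by $x\mapsto-x$. This leaves the problem of whether it carries one of either intermediate kind. Artigue, Pacifico and Vieitez \cite{apv} showed that a $2$-expansive surface homeomorphism without wandering points is expansive, so there is no such map of $S^2$. They also showed that this implication fails when wandering points are allowed. The examples on $S^2$ studied in \cite{a2}, \cite{sdv} are not $N$-expansive. To our knowledge the problem has remained open even for $N=2$.

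Here we solve it for both notions. Our result parallels that of Carrasco-Olivera and Morales \cite{cm} for flows on surfaces: to rule out expansivity, they exhibit a diffuse measure, not necessarily invariant, which charges arbitrarily small dynamical balls. They obtain the measure from a return map of a circle. On the sphere we obtain it from a sequence of binary choices, one for each time a thin strip folds back on itself. Strips which do not fold produce closed curves, alternately almost unstable and almost stable, each inside the previous one, and we show that such a chain has bounded length. The proof does not use the Hiraide--Lewowicz theorem, so it reproves it for $S^2$. We also show that measure-expansive flows, unlike expansive ones, exist on every closed orientable three-manifold.

The folding of unstable continua is the mechanism behind Mouron's theorem on tree-like continua \cite{mo}. The nested curves are suggested by the complementary domains of Plykin's attractors \cite{pl}, and the binary choices form a non-autonomous topological horseshoe (compare \cite{ky}).

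\section{Statement of the results}

\noindent
We write $B(x,r)$ and $B[x,r]$ for open and closed balls. The {\em dynamical balls} of a homeomorphism $f$ of a compact metric space are the compact sets
$$
\Gamma_\epsilon(x)=\{y: d(f^nx,f^ny)\leq\epsilon \mbox{ for all } n\in\mathbb{Z}\}.
$$
One calls $f$ {\em $N$-expansive} if, for some $\epsilon>0$, none of them has more than $N$ points. Expansive means $1$-expansive.

\begin{definition}[\cite{ms}]
A Borel probability measure $\mu$ is {\em expansive} for $f$ if some $\epsilon>0$ satisfies $\mu(\Gamma_\epsilon(x))=0$ for all $x$. If this holds for each non-atomic $\mu$, then $f$ is {\em measure-expansive}.
\end{definition}

Our main result is the following.

\begin{thm}
\label{sphere}
For every homeomorphism $f$ of $S^2$ and every $\epsilon>0$, some dynamical ball $\Gamma_\epsilon(x)$ contains a Cantor set. Consequently $f$ is not measure-expansive, and it is not $N$-expansive for any $N$.
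\end{thm}

\begin{rmk}
The continuum-wise expansive example above shows that the Cantor set cannot be replaced by a non-trivial continuum. The passage from Cantor sets to measures is due to Artigue and Carrasco-Olivera \cite{ac}.
\end{rmk}

Lifting to the double cover, and using \cite{or} for existence, we get a first consequence.

\begin{cor}
The projective plane has no measure-expansive homeomorphisms. A closed orientable surface has one if and only if its genus is positive.
\end{cor}

For a continuous flow $\phi$, the dynamical ball $\Gamma_\epsilon(x)$ consists of the points $y$ such that $d(\phi_t(x),\phi_{h(t)}(y))\leq\epsilon$ for all $t$ and some continuous $h:\mathbb{R}\to\mathbb{R}$ with $h(0)=0$. Expansive measures are defined as before, and $\phi$ is {\em measure-expansive} if all measures giving zero mass to each orbit are expansive \cite{cm}. The suspension of a non-atomic measure gives zero mass to each orbit, and by Theorem 2.4 of \cite{cm} it is expansive only if the original measure is. This yields a second consequence.

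\begin{cor}
No suspension flow over a homeomorphism of $S^2$ is measure-expansive.
\end{cor}

One could expect the exclusion of $S^3$ in \cite{im}, \cite{p} to extend in the same way. Our second theorem shows that it does not.

\begin{thm}
\label{flows}
Every closed connected orientable three-manifold carries a $C^\infty$ measure-expansive flow without singularities.
\end{thm}

\section{Preliminaries}

\noindent
Give $S^2$ the round metric of radius one and denote the diameter of a set $E$ by $|E|$. Throughout this section $f$ is a homeomorphism of $S^2$ and $c>0$ satisfies
\begin{equation}
\tag{H}
\Gamma_{4c}(x)\mbox{ is countable for every }x\in S^2.
\end{equation}
Decreasing $c$, we assume that $4c<1/10$ and that $|E|\leq4c$ implies $|f^{\pm1}E|<1/10$. All constants below are chosen to serve for both $f$ and $f^{-1}$.

A set $E$ is {\em $T$-stable} if $|f^tE|\leq c$ for all integers $0\leq t\leq T$, and {\em stable} if this holds for every $T$. Using $f^{-1}$ instead defines {\em $T$-unstable} and {\em unstable} sets. Recall that a Hausdorff limit of continua is a continuum, and that a continuum is reached from any of its points by a continuous increasing family of subcontinua.

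If $E$ is connected and $|E|<1/10$, its {\em filling} $\hat E$ is the complement of that component of $S^2\setminus E$ which contains a hemisphere. Every small ball containing $E$ contains $\hat E$, whence $|\hat E|=|E|$. If $|E|\leq 4c$, then $f^{\pm1}\hat E$ is the filling of $f^{\pm1}E$. The filling of an open connected set is open and has connected complement.

The first lemma collects facts going back to Ma\~n\'e \cite{ma}, Lewowicz \cite{l}, Kato \cite{k} and Rodriguez Hertz \cite{rh}.

\begin{lemma}
\label{basic}
Let $0<\theta\leq c$.
\begin{enumerate}
\item[(a)] There is $N(\theta)$ such that every continuum $E$ with $|f^tE|\leq4c$ for $|t|\leq N(\theta)$ satisfies $|E|<\theta$.
\item[(b)] There is $0<e(\theta)<\theta$ such that every continuum $E$ with $|E|,|f^nE|\leq e(\theta)$ satisfies $|f^tE|\leq\theta$ for $0\leq t\leq n$.
\item[(c)] For $T$ large, no ball of radius $\theta$ is $T$-stable or $T$-unstable.
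\end{enumerate}
\end{lemma}

\begin{proof}
If (a) failed, a Hausdorff limit would be a non-trivial continuum inside some $\Gamma_{4c}(x)$, against (H).

For (b), choose $e(\theta)$ so that $|E|\leq e(\theta)$ implies $|f^tE|<\theta$ for $|t|\leq N(\theta)$. A counterexample would contain a continuum $E'$ with $\max_{0\leq t\leq n}|f^tE'|=\theta$. The maximum is attained at a time farther than $N(\theta)$ from both $0$ and $n$, which contradicts (a).

If (c) fails then, by compactness and symmetry, we may assume that some ball $B=B[x,\rho]$ is stable. By (a), $|f^nB|\to0$. Put $e=e(\rho/3)$, and for $y\in B(x,\rho/2)$ and $t\geq0$ let $E_t(y)=B[f^{-t}y,e/2]$. Then $E_t(y)\subset f^{-t}B$. Otherwise a segment $I\subset f^{-t}B$ of length at most $e$ would join $f^{-t}y$ to $f^{-t}\partial B$, so that $|f^tI|\geq\rho/2$ while $|f^nI|\to0$, against (b). By (b) again $E_t(y)$ is stable, so (a) gives $|f^tE_t(y)|\to0$ as $t\to\infty$. Thus, for any finite number of distinct points $y$, the balls $E_t(y)$ are pairwise disjoint when $t$ is large. This is impossible because their radius is fixed.
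\end{proof}

Define $\delta$ by $20\delta=e(c/2)$. For every continuum $E$ we have
\begin{equation}
\label{between}
|E|\leq20\delta\ \mbox{ and }\ |f^nE|\leq20\delta\quad\Longrightarrow\quad|f^tE|\leq c/2\ \mbox{ for }0\leq t\leq n.
\end{equation}
For $0<\eta\leq\delta$ put $T(\eta)=N(\eta/20)$, and choose $0<r(\eta)<\eta/10$ so that all balls of radius $2r(\eta)$ are $T(\eta)$-stable and $T(\eta)$-unstable. We abbreviate
$$
T_0=T(\delta),\qquad r_0=r(\delta).
$$

The next lemma says that stable continua cannot run between two unstable arcs with nearly the same ends.

\begin{lemma}
\label{bridge}
Let $0<\eta\leq\delta$, $r=r(\eta)$ and $d(y,z)\geq\eta$. Let $\alpha,\beta$ be $T(\eta)$-unstable arcs, each meeting both $B[y,r]$ and $B[z,r]$, with $\alpha\cap\beta\subset\{y\}$. Then the filling of $E=\alpha\cup\beta\cup B[y,r]\cup B[z,r]$ contains a continuum $\tau\subset\partial B(y,\eta/2)$ which meets $\alpha$ and $\beta$ and has the following property: every $T(\eta)$-stable continuum of diameter at least $\eta/4$ which misses $\alpha\cup\beta$ also misses $\tau$.
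\end{lemma}

\begin{proof}
Take subarcs $\alpha'\subset\alpha$ and $\beta'\subset\beta$ joining the two closed balls and meeting them only at their endpoints. Together with one chord in each ball they form a Jordan curve, whose filling $Q\subset\hat E$ is a topological square. The function $d(y,\cdot)$ is less than $\eta/2$ on one chord and greater than $\eta/2$ on the other. Hence its level $\eta/2$ in $Q$ contains a continuum $\tau$ joining $\alpha'$ to $\beta'$.

Suppose that a continuum as in the statement meets $\tau$, and take a subcontinuum $K$ meeting $\tau$ with $|K|=\eta/4$. It misses the chords and $\alpha\cup\beta$, so $K\subset Q$. Thus $|f^{-t}K|\leq|f^{-t}E|\leq4c$ for $0\leq t\leq T(\eta)$. As $K$ is $T(\eta)$-stable, Lemma \ref{basic}(a) gives $|K|<\eta/20$, a contradiction.
\end{proof}

We now need two lemmas of plane geometry. Both rest on the following remark, familiar from the study of filling radius \cite{g}.

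\begin{itemize}
\item[($*$)] Let $\Delta$ be a Jordan domain containing no open ball of radius $\rho$, and divide $\partial\Delta$ into three consecutive arcs $A_1,A_2,A_3$. Then some open ball in $\Delta$, of radius less than $\rho$, has a point of each $A_i$ on its boundary.
\end{itemize}

\noindent
Indeed, the closed sets $\{w\in\overline\Delta:d(w,A_i)=d(w,\partial\Delta)\}$ cover $\overline\Delta$, and the $i$th one contains $A_i$. By Sperner's lemma they have a common point, which is the required center.

A {\em fold} of an arc is a subarc whose diameter lies in $[2\delta,8\delta]$ and whose endpoints are at distance at most $r_0$.

\begin{lemma}
\label{fat}
Let a Jordan curve be the union of two arcs $\kappa,\tau$ meeting only at their endpoints, with $|\kappa|\geq2\delta$ and $|\tau|\leq r_0$. If $\kappa$ has no fold, then each side of the curve contains an open ball of radius $r_0/2$.
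\end{lemma}

\begin{proof}
Suppose that a side $\Delta$ does not. Since $\kappa$ is not a fold, $|\kappa|>8\delta$, so some $z\in\kappa$ is at distance at least $4\delta$ from an endpoint $q$ of $\kappa$. Let $A_1$ be the union of $\tau$ with the initial and final subarcs of $\kappa$ of diameter $\delta$. Then $A_1\subset B[q,\delta+r_0]$, and $z$ divides the rest of $\kappa$ into arcs $A_2,A_3$.

By ($*$) there are $p_2\in A_2$ and $p_3\in A_3$, both within $\delta+2r_0$ of $q$, joined by a crosscut $\tau'$ of $\Delta$ of length less than $r_0$. The subarc $\kappa'=\kappa[p_2,p_3]$ contains $z$, so $|\kappa'|\geq2\delta$, and $\kappa'\cup\tau'$ bounds a subdomain of $\Delta$. We can therefore repeat the argument indefinitely. Each step discards subarcs of $\kappa$ of diameter $\delta$, and an arc cannot contain infinitely many of these with disjoint interiors.
\end{proof}

\begin{lemma}
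\label{gate}
Let $W\subset S^2$ be a simply connected domain containing no open ball of radius $\rho$, and let $d_W$ be its inner path metric. Let $\kappa\subset W$ be an arc from $a$ to $b$ of length less than $d_W(a,b)+\rho$. For $x\in\kappa$ let $G_x$ be the closure in $W$ of the open $d_W$-ball of radius $5\rho$ about $x$. Then $G_x$ is connected, it meets $\kappa$ only within arclength $6\rho$ of $x$, and it meets every connected subset of $W$ containing $a$ and $b$.
\end{lemma}

\begin{proof}
Each subarc $\kappa[p,q]$ has length less than $d_W(p,q)+\rho$, so only the last assertion needs proof. If it fails, some arc in the open set $W\setminus G_x$ joins $a$ to $b$. It has a subarc $\lambda$ meeting $\kappa$ only at its endpoints $p\in\kappa[a,x]$ and $q\in\kappa[x,b]$. The Jordan curve $\lambda\cup\kappa[p,q]$ bounds a disc in $W$.

Let $x^-,x^+$ be the points of $\kappa$ at arclength $2\rho$ before and after $x$. Apply ($*$) to the arcs $\kappa[p,x^-]$, $\kappa[x^-,x^+]$ and $\kappa[x^+,q]\cup\lambda$. We obtain points $p_1,p_2,p_3$ on them at mutual $d_W$-distance less than $2\rho$. If $p_3\in\kappa[x^+,q]$, the length of $\kappa[p_1,p_3]$ would be at least $4\rho$ and less than $3\rho$. So $p_3\in\lambda$. But $d_W(p_3,x)<4\rho$, whereas $\lambda$ misses $G_x$.
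\end{proof}

Next we introduce the strips to be iterated. A {\em channel} $(D,a,b)$ consists of a simply connected domain $D$ and points $a,b\in D$ with $d(a,b)=\delta/2$, such that
\begin{equation}
\label{channel}
|D|\leq20\delta\quad\mbox{ and }\quad|f^{-t}D|\leq4c\ \mbox{ for }0\leq t\leq T_0.
\end{equation}
By (\ref{between}) and Lemma \ref{basic}(a), every continuum $E\subset\overline D$ satisfies
\begin{equation}
\label{narrow}
|f^nE|\leq20\delta\ \mbox{ for some }n\geq T_0\quad\Longrightarrow\quad|E|<\delta/20.
\end{equation}
Put $A(a)=\{w:\delta/10\leq d(a,w)\leq2\delta/5\}$. A {\em cut} of the channel is a subset of $D\cap A(a)$ which is closed in $D$ and separates $a$ from $b$ in $D$. For instance, $D\cap\partial B(a,\delta/4)$ is a cut.

By (\ref{between}), small balls in $f^nD$ are $n$-unstable. So Lemma \ref{basic}(c) provides numbers $\rho_n\to0$, independent of the channel, such that $f^nD$ contains no open ball of radius $\rho_n$. Take an arc $\kappa$ from $f^na$ to $f^nb$ as in Lemma \ref{gate}, with $W=f^nD$ and $\rho=\rho_n$. Then $f^{-n}\kappa$ has a subarc $\gamma$ which lies in the annulus $\delta/5\leq d(a,\cdot)\leq3\delta/10$ and joins its boundary circles. Any arc $f^n\gamma$ obtained in this way is a {\em middle arc at time $n$} of the channel.

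A {\em wall} is either the empty set or a continuum $X$ such that, for all $t\in\mathbb{Z}$, the set $f^tX$ is a union of stable continua of diameter at least $\delta$. Channels avoiding a wall will be built as follows.

\begin{itemize}
\item[($**$)] If $V$ is a connected open set satisfying (\ref{channel}) and $X$ is a wall, then each component of $\hat V\setminus X$ is simply connected and satisfies (\ref{channel}).
\end{itemize}

\noindent
In fact $\hat V$ satisfies (\ref{channel}), so by Lemma \ref{basic}(a) it contains no non-empty wall. Hence $X\cup(S^2\setminus\hat V)$ is a continuum, and its complementary domains are simply connected.

Fix $n_0\geq T_0$ such that $\rho_n<\delta/100$ for $n\geq n_0$. The following lemma shows that a fold doubles cuts.

\begin{lemma}
\label{double}
Let $(D,a,b)$ be a channel missing a wall $X$, and suppose that a middle arc at time $n\geq n_0$ has a fold. Then there are a channel $(D',a',b')$, which meets $f^nD$ and misses $f^nX$, and disjoint sets $L^0,L^1\subset D$, closed in $D$, such that
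\begin{enumerate}
\item[(i)] $L^0\cup L^1$ is $n$-stable and $f^n(L^0\cup L^1)\subset D'$;
\item[(ii)] for each cut $\Sigma$ of $D'$, both $L^0\cap f^{-n}\Sigma$ and $L^1\cap f^{-n}\Sigma$ are cuts of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=f^nD$, and let $\kappa$ and $G_x$ be as in Lemma \ref{gate}. Write the fold as $\kappa[z,z']$, with $z$ before $z'$, and choose $y$ on it with $d(y,z)\geq\delta$. Let $W_0$ be the component of $W\cap B(y,9\delta)$ containing the fold. By (\ref{between}), $W_0$ is $n$-unstable. By (\ref{narrow}) we have $|f^{-n}W_0|<\delta/20$, and since $W_0$ meets a middle arc it follows that $f^{-n}W_0\subset A(a)$.

The set $V=W_0\cup B(y,2r_0)\cup B(z,2r_0)$ satisfies (\ref{channel}). Let $D'$ be the component of $\hat V\setminus f^nX$ containing $W_0$. Lemma \ref{bridge}, with $\eta=\delta$, gives a continuum $\tau\subset\hat V\cap\partial B(y,\delta/2)$ which misses $f^nX$ and contains points $p_0\in\kappa[z,y]$ and $p_1\in\kappa[y,z']$. Thus $\tau\subset D'$. Put $a'=y$ and $b'=p_0$. By ($**$) this defines a channel.

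The sets $\tau,G_y,G_{p_0},G_{p_1}$ all miss $A(y)$, and $G_y$ misses $G_{p_0}\cup G_{p_1}$. The arcs $\kappa[f^na,p_0]$ and $\kappa[p_1,f^nb]$ miss $G_y$, so by Lemma \ref{gate} they lie in distinct components $O^0,O^1$ of $W\setminus G_y$. Define $L^i$ by
$$
f^nL^i=O^i\cap W_0\cap A(y).
$$
These sets are disjoint. They are closed in $W$ because $A(y)$ is a compact subset of $B(y,9\delta)\setminus G_y$. Property (i) holds by construction.

To prove (ii), let $\Sigma$ be a cut of $D'$ and put $\Sigma_0=\Sigma\cap W_0$. This set is closed in $W_0\cap A(y)$, hence in $W$. Since $\tau$ joins $p_0$ to $p_1$ in $D'\setminus\Sigma$, the set $\Sigma$ separates $y$ from both $p_i$ in $D'$. Therefore $\Sigma_0$ does so in $W_0$. As $H_1(W)=0$, the Mayer--Vietoris homomorphism
$$
H_0(W_0\setminus\Sigma_0)\to H_0(W_0)\oplus H_0(W\setminus\Sigma_0)
$$
is injective. The non-zero class $[y]-[p_i]$ vanishes in the first summand, so $\Sigma_0$ separates $y$ from $p_i$ in $W$ as well.

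Now take a path in $W$ from $f^na$ to $f^nb$, and let $\lambda$ be its portion up to the first point in $G_y$. The connected set $\lambda\cup G_y\cup\kappa[y,f^nb]$ must meet $G_{p_0}$, and only $\lambda$ can do so. Hence $\lambda\cup G_y\cup G_{p_0}$ is connected. It contains $y$ and $p_0$, so it meets $\Sigma_0$, necessarily at a point of $\lambda\setminus G_y\subset O^0$. Thus the path meets $f^nL^0\cap\Sigma$. Reversing the path gives the same for $L^1$.
\end{proof}

Repeated folding is incompatible with (H).

\begin{lemma}
\label{cantor}
Let $X$ be a wall, $U$ a component of $S^2\setminus X$, and $n\geq n_0$. Then, for some $t\in\mathbb{Z}$, there is a channel in $f^tU$ with a middle arc at time $n$ which has no fold.
\end{lemma}

\begin{proof}
We first find a channel crossed by an unstable continuum. Take $B[x,\theta]\subset U$ with $0<\theta\leq20\delta$. For large $k$ the ball $B_k=B[f^{-k}x,10\delta]$ is not $k$-stable, so $|f^kB_k|>20\delta$ by (\ref{between}). A subcontinuum of $f^kB_k$ through $x$ with diameter $\theta$ is $k$-unstable, again by (\ref{between}). In the limit we get an unstable continuum $C\subset U$ with $|C|=\theta$. By (H), $|f^tC|>c$ for some $t>0$. Choose a continuum $C_0\subset f^tC$ with $|C_0|=\delta$; it is unstable by (\ref{between}). Applying ($**$) to a small neighborhood of $C_0$, we obtain a channel $(D_0,a_0,b_0)$ with $a_0,b_0\in C_0\subset D_0\subset f^tU$.

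Suppose that the lemma is false. Then Lemma \ref{double} can be applied indefinitely, and it produces channels $D_j\subset f^{t+jn}U$ and sets $L_j^0,L_j^1\subset D_j$. For a word $i_0\dots i_k$ in the letters $0,1$ consider
$$
\{w\in C_0: f^{jn}w\in L_j^{i_j}\mbox{ for }0\leq j\leq k\}.
$$
This set is compact, by (i) and induction on $k$. It is not empty, since by (ii) a cut of $D_{k+1}$ pulls back along the word to a cut of $D_0$, which must meet $C_0$. Hence every infinite word is realized by a point of $C_0$, and distinct words give distinct points. The set of all these points is unstable because $C_0$ is, and stable by (i). So it is an uncountable subset of a dynamical ball of radius $c$, against (H).
\end{proof}

Finally we close up the arcs without folds. A Jordan curve $J$ is an {\em unstable loop of order $T$} if, for $|t|\leq T$, the curve $f^tJ$ is a union of $T$-unstable arcs of diameter at least $\delta$. {\em Stable loops} are defined symmetrically. A Hausdorff limit of stable loops whose orders tend to infinity is a wall.

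\begin{lemma}
\label{loop}
Let $X$ be a wall and $U$ a component of $S^2\setminus X$. For every $T$, some iterate of $U$ contains an unstable loop of order $T$, each side of which contains an open ball of radius $r_0/2$.
\end{lemma}

\begin{proof}
Put $T'=T+N(\delta)$. Choose $0<\eta\leq\delta$ so that $|E|\leq2\eta$ implies $|f^tE|\leq r_0$ for $|t|\leq3T'$. Cover $S^2$ by $M$ sets of diameter at most $r(\eta)$ and put $K=M^2+1$. Take
$$
m\geq\max\{n_0,\,T',\,T(\eta),\,N(\delta/K)\},\qquad s=2m,\qquad n=s+T'.
$$
By Lemma \ref{cantor}, after replacing $X$ and $U$ by iterates, there is a channel $D\subset U$ with a middle arc $f^n\gamma$ which has no fold.

Since $|\gamma|\geq\delta/10$, (\ref{narrow}) gives $|f^m\gamma|>20\delta$. So $\gamma$ contains disjoint subarcs $\gamma_1,\dots,\gamma_{2K}$, numbered in order, with $|f^m\gamma_i|\geq\delta/K$. By (\ref{between}) and Lemma \ref{basic}(a), $|f^s\gamma_i|>20\delta$ for every $i$.

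For each odd $i$ choose a subarc of $f^s\gamma_i$ of diameter $\eta$ whose endpoints are at distance $\eta$. These $K$ arcs are $s$-unstable by (\ref{between}). For two of them, $\alpha$ and $\beta$, the initial points share a member of the cover and so do the final points. Lemma \ref{bridge} gives a continuum of diameter at most $\eta$ joining $\alpha$ to $\beta$ and missing $f^sX$. Near it we find an arc $\tau$ joining $\alpha$ to $\beta$ and missing $f^sX$, with $|\tau|\leq2\eta$.

Between $\alpha$ and $\beta$ lies some $f^s\gamma_i$ with $i$ even, and it contains a point $w$ at distance at least $\delta$ from $\tau$. This point divides $f^s\gamma$ into two arcs, both meeting $\tau$. Let $\tau'$ be a minimal subarc of $\tau$ joining them, and let $\kappa'$ be the subarc of $f^s\gamma$ between the endpoints of $\tau'$. Then $w\in\kappa'$, so $|\kappa'|\geq\delta$, and
$$
J=f^{T'}(\kappa'\cup\tau')
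$$
is a Jordan curve in $f^nU$.

Let $|t|\leq T$. As $s$ and $T'+t$ are at least $N(\delta)$, (\ref{between}) and Lemma \ref{basic}(a) give $|f^{T'+t}\kappa'|>20\delta$. So $f^tJ$ is covered by subarcs of $f^{T'+t}\kappa'$ of diameter $\delta$, one of them prolonged by $f^{T'+t}\tau'$. During $T$ backward iterates these arcs have diameter at most $c/2+r_0\leq c$, by (\ref{between}) and the choice of $\eta$. Thus $J$ is an unstable loop of order $T$. Since $f^{T'}\kappa'\subset f^n\gamma$ has no fold and $|f^{T'}\tau'|\leq r_0$, Lemma \ref{fat} provides the two balls.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{sphere}]
Every uncountable compact metric space contains a Cantor set. So, if the first assertion fails, (H) holds for some $c$ and the previous section applies.

We claim that for all $k\geq1$ and all $T$ there are Jordan domains $\Delta_1,\dots,\Delta_k$ such that
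\begin{itemize}
\item $\overline{\Delta}_{i+1}\subset\Delta_i$ for $i<k$;
\item $\partial\Delta_i$ is a loop of order $T$, unstable for odd $i$ and stable for even $i$;
\item $\Delta_k$ contains an open ball of radius $r_0/2$.
\end{itemize}

For $k=1$ this is Lemma \ref{loop} with $X=\emptyset$. Assume the claim for some $k$ and all $T$. We treat even $k$; for odd $k$ one applies Lemma \ref{loop} to $f^{-1}$. Take such families $\Delta_1^j,\dots,\Delta_k^j$ with orders $T_j\to\infty$. Passing to a subsequence, the curves $\partial\Delta_k^j$ converge to a wall $X$ and the centers of the balls converge to a point $x\notin X$. Let $U$ be the component of $S^2\setminus X$ containing $x$. Each compact subset of $U$ lies in a subcontinuum of $U$ through $x$, and therefore lies in $\Delta_k^j$ for large $j$.

Given $T$, Lemma \ref{loop} provides an unstable loop $J\subset f^qU$ of order $T$, for some $q$. Choose $j$ so large that $J\subset f^q\Delta_k^j$ and $T_j\geq T+|q|$. The domains $f^q\Delta_1^j,\dots,f^q\Delta_k^j$, followed by the side of $J$ contained in $f^q\Delta_k^j$, satisfy the claim for $k+1$.

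Now cover $S^2$ by $M$ sets of diameter at most $r_0$, and apply the claim with $k=2M^2+1$ and $T=T_0$. Each of the $M^2+1$ unstable loops contains a $T_0$-unstable arc whose endpoints are at distance at least $\delta$. For two of these arcs, $\alpha\subset\partial\Delta_i$ and $\beta\subset\partial\Delta_l$ with $i<l$, corresponding endpoints share a member of the cover. Lemma \ref{bridge} yields a continuum joining $\alpha$ to $\beta$ which misses the stable loop $\partial\Delta_{i+1}$. But that loop separates $\partial\Delta_i$ from $\partial\Delta_l$. This contradiction proves the first assertion, and shows that $f$ is not $N$-expansive.

For each $j\geq1$ take a non-atomic probability measure $\mu_j$ on a Cantor set contained in some $\Gamma_{1/j}(x_j)$. Then $\mu=\sum_j2^{-j}\mu_j$ is non-atomic and $\mu(\Gamma_{1/j}(x_j))>0$ for all $j$. So $\mu$ is not expansive, and $f$ is not measure-expansive.
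\end{proof}

\begin{proof}[Proof of Theorem \ref{flows}]
We build a flow whose attractors and repellers are all non-trivial hyperbolic sets, and then allow only tangencies of finite order, as is done for surface diffeomorphisms in \cite{a1}, \cite{apv}. We use three known results.

\begin{enumerate}
\item[(1)] Suspend the DA diffeomorphism derived from $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and remove a solid torus around the repelling orbit \cite{fw}. The result is a smooth flow on the exterior $P$ of the figure-eight knot, entering transversally through $\partial P$. Its maximal invariant set is a hyperbolic attractor, whose weak stable manifolds lie in the leaves of a smooth invariant foliation, the suspended linear one. We write $P^-$ for $P$ with the reversed flow.
\item[(2)] There is a non-singular Morse--Smale flow on $S^3$ whose closed orbits are a sink, a source and a saddle, forming a trivial link (\cite{w}, operation III applied to two Hopf links).
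\item[(3)] Every closed connected orientable three-manifold is a finite cover of $S^3$ branched over the figure-eight knot \cite{hlm}.
\end{enumerate}

Remove from the flow in (2) solid tori, with transverse boundaries, around the source and the sink. What remains is a connected sum $V_1\#V_2$ of two solid tori, with the flow entering through $\partial V_1$ and leaving through $\partial V_2$. Glue $P^-$ to $\partial V_1$ by a map for which $P^-\cup V_1=S^3$. We obtain a solid torus $G$ with a flow leaving through its boundary.

By (3), the given manifold is a finite cover $\tilde P$ of $P$ with solid tori attached along its boundary. Put the lift of the flow (1) on $\tilde P$ and a copy of the flow of $G$ on each solid torus. This gives a smooth non-singular flow. Its limit set consists of isolated hyperbolic sets: the attractor in $\tilde P$, and a repeller and a saddle in each copy of $G$. Every other orbit goes from a repeller to a saddle, crossing a copy of $\partial V_1$, or tends to the attractor, crossing a copy of $\partial V_2$.

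On $\partial V_1$ compare the unstable foliation of $P^-$ with the stable circles of the saddle. On $\partial V_2$ compare the stable foliation of $\tilde P$ with the unstable circles of the saddle and, off these circles, with the unstable foliation transported from $\partial V_1$. For two such curves to agree to third order at a point is a condition of codimension three on the $3$-jet of the gluing map. The tori have dimension two. By Thom's transversality theorem we can therefore perturb the gluing maps, first on $\partial V_1$ and then on $\partial V_2$, so that this never happens. The manifold is unchanged, and now each stable curve meets each unstable curve in a countable set.

By Lemma 3.3 of \cite{cm}, for small $\epsilon$ every $y\in\Gamma_\epsilon(x)$ follows the orbit of $x$ as closely as we wish under a reparametrization which is an increasing homeomorphism of $\mathbb{R}$. The stable manifold theory of isolated hyperbolic sets \cite{fh} then shows that $y$ lies in the same weak stable manifold and the same weak unstable manifold as $x$. If $x$ is in the limit set, it also shows that $y$ is on the orbit of $x$. Otherwise the orbit of $y$ crosses the same torus as that of $x$. The two manifolds meet this torus in countably many stable and unstable curves, so there are only countably many possible crossing points. In either case $\Gamma_\epsilon(x)$ is contained in countably many orbits, and it is null for every measure giving zero mass to each orbit.
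\end{proof}

\end{document}
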